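\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Ab}{\mathbb A}
\newcommand*{\Sb}{\mathbb S}
\newcommand*{\rd}{\mathrm d}
\newcommand*{\re}{\mathrm e}
\newcommand*{\ri}{\mathrm i}
\newcommand*{\rH}{\mathrm H}
\newcommand*{\rL}{\mathrm L}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\renewcommand*{\le}{\leqslant}
\renewcommand*{\ge}{\geqslant}

\begin{document}

\title{The exponential Lie series for general semimartingales\\ and its optimal truncation}
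\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study It\^o systems driven by arbitrary semimartingales, which may be correlated, may jump simultaneously and need not have moments. We show that the logarithm of the flowmap is a Lie series with explicit Chen--Strichartz coefficients, and we determine how accurately this series represents the solution. For analytic vector fields its $n$th term is $O((n\eps_t)^n)$, where $\eps_t$ is an explicit measure of the size of the noise on $[0,t]$ that tends to zero with $t$. The exponential of the optimally truncated series differs from the solution by $O(\exp(-1/(\re\eps_t)))$. These bounds are pathwise and independent of the dimensions. They are sharp up to constants. We exhibit a system on the three-torus whose Lie series diverges almost surely, and for which no vector field with bounded Lipschitz constant achieves a better order of accuracy. When that system is driven by Wiener processes, the best mean error is $\exp(-\Theta(t^{-1/3}))$.
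\end{abstract}

\section{Introduction}\label{sec:intro}
The subject of this paper is the It\^o system
\begin{equation}\label{eq:sde}
Y_t=y+\sum_{i=1}^d\int_0^tV_i(Y_{s-})\,\rd X^i_s
\end{equation}
in $\R^N$, where $V_1,\ldots,V_d$ are smooth vector fields and $X=(X^1,\ldots,X^d)$ is any c\`adl\`ag semimartingale. Ebrahimi-Fard, Malham, Patras and Wiese~\cite{EMPW} proved that for continuous $X$ the logarithm of the flowmap is a Lie series, and they computed its coefficients. Ebrahimi-Fard, Patras and Wiese~\cite{EPW} extended this to independent L\'evy processes with moments of all orders. Both results are identities between formal series. Our aim is to remove the restrictions on $X$, and then to find out how closely the Lie series describes the actual solution. Specifically, we:
\begin{enumerate}
\item Prove the Lie series property and a Chen--Strichartz formula for every semimartingale $X$ (Theorem~\ref{th:lie});
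\item Prove for analytic vector fields that the exponential of the series truncated at degree $n$ lies within $R(n\eps_t)^{n+1}$ of the solution, for all $n\le1/\eps_t$ at once, so that optimal truncation leaves an error of at most $R\exp(-1/(\re\eps_t))$ (Theorem~\ref{th:main});
\item Show by an example that the terms can grow factorially, and that the exponentially small error cannot be removed by any truncation, or by any other Lipschitz vector field (Theorem~\ref{th:lower}).
\end{enumerate}
Here $R$ is a radius of analyticity, and $\eps_t$ is a multiple of a functional of $X$ alone that is almost surely finite and tends to zero with $t$. For $\gamma$-stable noise the resulting optimal error is $\exp(-\Theta(t^{-1/\gamma}))$ in probability. For Wiener noise it is $\exp(-\Theta(t^{-1/2}))$ in probability and $\exp(-\Theta(t^{-1/3}))$ in mean; see Corollary~\ref{cor:rates}.

The second and third items are the main contribution. The idea behind the second is to collect all the It\^o integrals indexed by planar rooted trees into one vector. This vector satisfies a closed It\^o equation whose coefficient matrix has orthogonal columns. A single stopping argument therefore bounds the integrals of all orders together, without any moment assumption. It follows that the solution is holomorphic in the initial point and in the amplitude of the noise, on an explicit random domain, and complex analysis then controls the logarithm. The third item comes from a resonance between the increment of the noise and a high Fourier mode of one vector field.

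The deterministic Lie series goes back to Magnus and Chen, and its explicit form is in Strichartz~\cite{S}. For Wiener noise, Ben Arous~\cite{BA} proved convergence up to a stopping time on Lie groups. Kamm, Pagliarani and Pascucci~\cite{KPP} did so for linear It\^o systems with random coefficients. For general nonlinear systems, Castell~\cite{C} obtained a remainder of order $t^{(n+1)/2}$ at each fixed degree $n$, which is the basis of the integrators of Castell and Gaines~\cite{CG}. Fixed-degree estimates for continuous rough paths are given by Boutaib, Gyurk\'o, Lyons and Yang~\cite{BGLY} and by Feng and Zhang~\cite{FZ}. Deterministic examples of divergence can be found in Beauchard, Le Borgne and Marbach~\cite{BLM}. The exponentially accurate approximation of a deterministic near-identity analytic map by a flow is due to Neishtadt~\cite{N}; see also Benettin and Giorgilli~\cite{BG}. For that step we adapt the short proof of Gelfreich and Vieiro~\cite{GV}. We know of no earlier exponentially small upper or lower bound for the stochastic Lie series of general analytic vector fields, even with Wiener noise.

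In Section~\ref{sec:flowmap} we expand the flowmap in trees and in words, and in Section~\ref{sec:lie} we derive the Lie series. Section~\ref{sec:gauge} contains the probabilistic estimate. We prove the upper bounds in Section~\ref{sec:truncation} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclu} comments on the scope of the results.

\section{It\^o chain rule and flowmap with jumps}\label{sec:flowmap}
We work on a filtered probability space satisfying the usual conditions, and take $X_0=0$. Equation~\eqref{eq:sde} has a unique solution up to an explosion time; see Protter~\cite[Theorem~V.38]{P}. All vector norms are Euclidean, and we identify a vector field with the first order operator it defines.

To order the terms of our series we give each $X^i$ a positive integer weight $m_i$, and replace $X^i$ by $z^{m_i}X^i$, where $z$ is at first a formal variable. The reader may take all weights equal to one. Other choices are useful for drift terms; see Remark~\ref{rem:strat}.

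Consider planar rooted trees with vertices labelled by $1,\ldots,d$. We write $\tau=(\tau_1,\ldots,\tau_k)_i$, with $k\ge0$, for the tree whose root has label $i$ and carries the ordered subtrees $\tau_1,\ldots,\tau_k$. The degree $\|\tau\|$ is the sum of the weights of all its labels.

\begin{definition}[Tree integrals and elementary differentials]
For $\tau=(\tau_1,\ldots,\tau_k)_i$ set
\begin{equation*}
B_\tau(t)\coloneqq\int_0^tB_{\tau_1}(s-)\cdots B_{\tau_k}(s-)\,\rd X^i_s
\qquad\text{and}\qquad
F_\tau\coloneqq\frac1{k!}V_i^{(k)}(F_{\tau_1},\ldots,F_{\tau_k}),
\end{equation*}
where $V_i^{(k)}$ is the $k$th derivative. For $k=0$ these are $X^i_t$ and $V_i$.
\end{definition}

These are the usual ingredients of a B-series; compare Gubinelli~\cite{G}. Put
\begin{equation*}
\Phi_t(z,y)\coloneqq y+\sum_{n\ge1}z^nP_n(t,y),
\qquad
P_n(t,y)\coloneqq\sum_{\|\tau\|=n}B_\tau(t)F_\tau(y).
\end{equation*}
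A smooth function of $\Phi_t$ is defined as a formal series in $z$ by Taylor expansion about $y$. Expanding $V_i(\Phi_{s-})$ in this way and using the definition, we obtain, coefficient by coefficient,
\begin{equation}\label{eq:formal}
\Phi_t=y+\sum_{i=1}^dz^{m_i}\int_0^tV_i(\Phi_{s-})\,\rd X^i_s .
\end{equation}

\begin{definition}[Flowmap]
The flowmap is the operator $\varphi_t\colon f\mapsto f\circ\Phi_t$. It is a formal series in $z$ with constant term $\id$, and its coefficients are differential operators.
\end{definition}

We now express $\varphi_t$ in words. Our alphabet $\Ab$ is the set of nonzero multi-indices $\alpha\in\mathbb N_0^d$. We write $|\alpha|=\sum_i\alpha_i$ and $\|\alpha\|=\sum_im_i\alpha_i$, and $e_i$ for the unit multi-indices. With each letter we associate a semimartingale:
\begin{equation*}
X^{e_i}\coloneqq X^i,\qquad X^{e_i+e_j}\coloneqq[X^i,X^j],\qquad
X_t^\alpha\coloneqq\sum_{s\le t}(\Delta X_s)^\alpha\quad\text{for }|\alpha|\ge3.
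\end{equation*}
The last sum converges absolutely because $\sum_{s\le t}|\Delta X_s|^2<\infty$. For $|\alpha|\ge2$ the process $X^\alpha$ has finite variation and jumps $(\Delta X)^\alpha$. Hence
\begin{equation}\label{eq:bracket}
[X^\alpha,X^\beta]=X^{\alpha+\beta}\qquad\text{for all }\alpha,\beta\in\Ab.
\end{equation}
We also associate with each letter a differential operator $D_\alpha$, through the formal Taylor expansion in $x\in\R^d$,
\begin{equation}\label{eq:D}
f\Bigl(y+\sum_ix_iV_i(y)\Bigr)=f(y)+\sum_{\alpha\in\Ab}x^\alpha D_\alpha f(y).
\end{equation}
A word $w$ on $\Ab$ has a length $|w|$, and a degree $\|w\|$ equal to the sum of the degrees of its letters. For the empty word set $I_\emptyset=1$ and $D_\emptyset=\id$. Recursively, set $I_{w\alpha}(t)=\int_0^tI_w(s-)\,\rd X^\alpha_s$ and $D_{w\alpha}=D_wD_\alpha$.

\begin{lemma}[Word expansion]\label{lem:words}
Almost surely, $\varphi_t=\sum_wz^{\|w\|}I_w(t)D_w$ for all $t$.
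\end{lemma}
\begin{proof}
Fix $f$, $y$ and $n$, and compute in the finite-dimensional commutative algebra $\R[z]/(z^{n+1})$. There $f(\Phi_t)=p(\Phi_t)$, where $p$ is the Taylor polynomial of $f$ at $y$ of degree $n$. It\^o's formula for a polynomial reads
\begin{equation*}
p(\Phi_t)=p(y)+\int_0^tp'(\Phi_{s-})\,\rd\Phi_s+\frac12\int_0^tp''(\Phi_{s-})\,\rd[\Phi,\Phi]_s
+\sum_{s\le t}\sum_{k\ge3}\frac{p^{(k)}(\Phi_{s-})}{k!}(\Delta\Phi_s)^{\otimes k},
\end{equation*}
where the bracket includes its jumps. By \eqref{eq:formal} and \eqref{eq:D}, the term containing $p^{(k)}$ is the sum over $|\alpha|=k$ of $z^{\|\alpha\|}\int_0^t(D_\alpha p)(\Phi_{s-})\,\rd X^\alpha_s$. We may replace $p$ by $f$ here, because $D_\alpha(f-p)$ vanishes to order $n+1-|\alpha|$ at $y$ and $\|\alpha\|\ge|\alpha|$. Since $n$ is arbitrary,
\begin{equation*}
\varphi_tf(y)=f(y)+\sum_{\alpha\in\Ab}z^{\|\alpha\|}\int_0^t\varphi_{s-}D_\alpha f(y)\,\rd X_s^\alpha .
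\end{equation*}
Iterating gives the expansion, each coefficient being determined after finitely many steps. The coefficients are differential operators with smooth coefficients, so it suffices to test them on monomials $f$ at rational points $y$. One null set therefore serves for all $f$ and $y$.
\end{proof}

\section{Exponential Lie series for general semimartingales}\label{sec:lie}
The change of basis in this section is that of \cite{EMPW,EPW}. We carry it out on the full alphabet of multi-indices, which Diehl, Ebrahimi-Fard and Tapia~\cite{DET} used for iterated sums. The quasi-shuffle product of words has the empty word as its unit and satisfies
\begin{equation*}
u\alpha*v\beta=(u*v\beta)\alpha+(u\alpha*v)\beta+(u*v)(\alpha+\beta),
\end{equation*}
where $\alpha+\beta$ is a single letter. Dropping the last term gives the shuffle product $\sh$. Extend $w\mapsto I_w$ linearly. Integration by parts, \eqref{eq:bracket} and induction on the lengths give $I_uI_v=I_{u*v}$.

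\begin{definition}[Hoffman exponential]
For a nonempty word $u$, let $[u]\in\Ab$ be the sum of its letters. Set $\exp_\rH(\emptyset)=\emptyset$ and
\begin{equation*}
\exp_\rH(w)\coloneqq\sum_{w=u_1\cdots u_k}\frac{[u_1]\cdots[u_k]}{|u_1|!\cdots|u_k|!},
\end{equation*}
where the sum runs over all factorizations of $w$ into nonempty words.
\end{definition}

We quote two algebraic results. The first, due to Hoffman~\cite{H}, is the identity
\begin{equation}\label{eq:hoffman}
\exp_\rH(u\sh v)=\exp_\rH(u)*\exp_\rH(v).
\end{equation}
The second is the algebraic Chen--Strichartz formula; see \cite{S}, \cite[Chapter~3]{R} or \cite[Section~4]{EMPW}. If $w\mapsto J_w$ is a linear form with $J_\emptyset=1$ and $J_{u\sh v}=J_uJ_v$, then in the completed concatenation algebra
\begin{equation}\label{eq:CS}
\log\Bigl(\sum_wJ_w\,w\Bigr)=\sum_{w\ne\emptyset}\sum_{\sigma\in\Sb_{|w|}}\frac{c_\sigma}{|w|}J_{\sigma^{-1}(w)}\,[w]_\rL,
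\qquad
c_\sigma\coloneqq\frac{(-1)^{\mathrm{des}(\sigma)}}{|w|}\binom{|w|-1}{\mathrm{des}(\sigma)}^{-1}.
\end{equation}
Here $\mathrm{des}(\sigma)$ is the number of descents of the permutation $\sigma$. If $w$ has letters $w_1,\ldots,w_p$, then $\sigma(w)=w_{\sigma(1)}\cdots w_{\sigma(p)}$, and $[w]_\rL=[w_1,[w_2,\ldots,[w_{p-1},w_p]\cdots]]$ is the iterated commutator.

The following standard observation supplies the vector fields.

\begin{lemma}[Logarithm of a multiplicative series]\label{lem:derivation}
Let $\chi$ be a formal series in commuting variables, with constant term $\id$, whose coefficients are differential operators. If $\chi(fg)=(\chi f)(\chi g)$ for all smooth $f$ and $g$, then the coefficients of $\log\chi$ are vector fields.
\end{lemma}
\begin{proof}
Each coefficient of $\chi^s=\exp(s\log\chi)$ is a polynomial in $s$. The identity $\chi^s(fg)=(\chi^sf)(\chi^sg)$ holds for all positive integers $s$, and hence for all $s$. Differentiating at $s=0$ shows that $\log\chi$ is a derivation.
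\end{proof}

By \eqref{eq:D}, the lemma applies to $\id+\sum_\alpha x^\alpha D_\alpha$.

\begin{definition}[Correction vector fields]
The vector fields $V_\alpha$, for $\alpha\in\Ab$, are defined by
\begin{equation*}
\sum_{\alpha\in\Ab}x^\alpha V_\alpha\coloneqq\log\Bigl(\id+\sum_{\alpha\in\Ab}x^\alpha D_\alpha\Bigr),
\qquad\text{that is,}\qquad
V_\alpha=\sum_{[u]=\alpha}\frac{(-1)^{|u|-1}}{|u|}D_u .
\end{equation*}
For a word $w$, we write $V_w$ for the composition of the fields associated with its letters, and $V_{[w]_\rL}$ for their iterated Lie bracket.
\end{definition}

\begin{theorem}[Lie series for semimartingales]\label{th:lie}
Let $X$ be any semimartingale and let the $V_i$ be smooth. Almost surely, for all $t$, we have $\log\varphi_t=\sum_{n\ge1}z^n\psi_n(t)$, where $\psi_n(t)$ is the vector field given by the finite sum
\begin{equation*}
\psi_n(t)=\sum_{\|w\|=n}\ \sum_{\sigma\in\Sb_{|w|}}\frac{c_\sigma}{|w|}\,I_{\exp_\rH(\sigma^{-1}(w))}(t)\,V_{[w]_\rL}.
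\end{equation*}
\end{theorem}
\begin{proof}
Exponentiating the definition of the $V_\alpha$ gives $D_\alpha=\sum_{[u]=\alpha}V_u/|u|!$. Substitute this for each letter in Lemma~\ref{lem:words}, and collect the terms belonging to the same concatenated word. The result is
\begin{equation*}
\varphi_t=\sum_wz^{\|w\|}J_wV_w,\qquad\text{where }J_w\coloneqq I_{\exp_\rH(w)}(t).
\end{equation*}
By \eqref{eq:hoffman} and $I_uI_v=I_{u*v}$, we have $J_{u\sh v}=J_uJ_v$. Now apply the concatenation homomorphism $w\mapsto z^{\|w\|}V_w$ to \eqref{eq:CS}.
\end{proof}

\begin{example}
We have $V_{e_i}=V_i$ and, for $i\ne j$,
\begin{equation*}
V_{2e_i}=-\tfrac12V_i'V_i,\qquad V_{e_i+e_j}=-\tfrac12(V_i'V_j+V_j'V_i),\qquad
V_{3e_i}=\tfrac13V_i'V_i'V_i+\tfrac1{12}V_i''(V_i,V_i).
\end{equation*}
If $X$ is continuous with orthogonal components, only the letters $e_i$ and $2e_i$ contribute, and we recover the It\^o Lie series of \cite{EMPW}. For independent L\'evy processes only the letters $ke_i$ contribute, which is the setting of \cite{EPW}. The mixed letters account for correlations and simultaneous jumps.
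\end{example}

\begin{remark}\label{rem:strat}
A Wiener-driven Stratonovich system takes the form \eqref{eq:sde} once time is included as a driver, with the It\^o correction added to its vector field. Give time weight two and the Wiener processes weight one. Then $\psi_1+\cdots+\psi_n$ is the truncation studied in \cite{C,CG}.
\end{remark}

\section{Noise gauge and convergence of the tree expansion}\label{sec:gauge}
We measure the noise by one number that controls the tree integrals of all degrees.

\begin{definition}[Noise gauge]
The gauge of $X$ is the adapted nondecreasing process
\begin{equation*}
\rho_t\coloneqq\sup_{n\ge1}\ \sup_{s\le t}\Bigl(\sum_{\|\tau\|=n}B_\tau(s)^2\Bigr)^{1/(2n)}.
\end{equation*}
\end{definition}

Call $H$ a \emph{contraction} if it is a predictable matrix process, with $d$ columns and any finite number of rows, whose operator norm is at most one. For $\lambda>0$ put $X^{(\lambda)}\coloneqq(\lambda^{-m_i}X^i)_{i\le d}$. The next lemma reduces the tail of $\rho_t$ to that of a single integral.

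\begin{lemma}[Reduction to one integral]\label{lem:reduction}
For all $t,\lambda>0$,
\begin{equation*}
P(\rho_t>\lambda)\le\sup_{H}P\Bigl(\sup_{s\le t}\Bigl|\int_0^sH\,\rd X^{(\lambda)}\Bigr|\ge\frac12\Bigr),
\end{equation*}
where the outer supremum is over all contractions.
\end{lemma}
\begin{proof}
Fix $\ell$, and let $U$ be the vector with entries $U^\tau_s=\lambda^{-\|\tau\|}B_\tau(s)$ for $\|\tau\|\le\ell$. Then $U=\int G\,\rd X^{(\lambda)}$, where the row of $G_s$ indexed by $\tau=(\tau_1,\ldots,\tau_k)_i$ has the entry $U^{\tau_1}_{s-}\cdots U^{\tau_k}_{s-}$ in column $i$ and zeros elsewhere. The columns of $G_s$ have disjoint supports. A tree with a given root label is determined by its ordered list of subtrees, so each column has squared norm at most $\sum_{k\ge0}|U_{s-}|^{2k}$.

Let $T=\inf\{s\colon|U_s|^2>1/2\}$. On $(0,T]$ we have $|U_{s-}|^2\le1/2$, so $H=2^{-1/2}G\,1_{(0,T]}$ is a contraction. Suppose that $\sup_{s\le t}|U_s|>1$. Then $T\le t$, and $|U_T|^2\ge1/2$ by right-continuity. This says that $|\int_0^TH\,\rd X^{(\lambda)}|\ge1/2$. Finally, the events $\{\sup_{s\le t}|U_s|>1\}$ increase with $\ell$, and their union contains $\{\rho_t>\lambda\}$.
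\end{proof}

Every semimartingale has a decomposition $X=M+A$, with $M_0=A_0=0$, in which $M$ is a locally square integrable local martingale and $A$ has finite variation \cite[Chapter~III]{P}. We write $\langle M\rangle=\sum_i\langle M^i\rangle$, and $|A|_t$ for the sum of the total variations of the $A^i$ on $[0,t]$.

\begin{definition}[Diffusive noise]
We call $X$ diffusive with constant $\kappa>0$ if all weights are one or two, and $X$ has a decomposition with $M$ and $A$ continuous, with $M^i=0$ whenever $m_i=2$, and with $\langle M\rangle_t\le\kappa t$ and $|A|_t\le\kappa t$ for all $t$.
\end{definition}

\begin{proposition}[Gauge estimates]\label{prop:gauge}
For every semimartingale, almost surely $\rho_t<\infty$ for all $t$, and $\rho_t\to0$ as $t\downarrow0$. If $X$ is diffusive, then
\begin{equation}\label{eq:gauss}
P(\rho_t>\lambda)\le2\exp\Bigl(-\frac{\lambda^2}{32\kappa t}\Bigr)\qquad\text{for }0<\lambda\le1.
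\end{equation}
\end{proposition}
\begin{proof}
For a contraction $H$ we have $\langle\int H\,\rd M\rangle\le\langle M\rangle$ and $|\int_0^sH\,\rd A|\le|A|_s$. Put $x=\frac14\min_i\lambda^{m_i}$. Then $\int H\,\rd X^{(\lambda)}=(4x)^{-1}\int\tilde H\,\rd X$ for another contraction $\tilde H$. Lemma~\ref{lem:reduction} and Lenglart's inequality \cite[I.3.30]{JS} give, for every $\delta>0$,
\begin{equation*}
P(\rho_t>\lambda)\le\delta/x^2+P(\langle M\rangle_t\ge\delta)+P(|A|_t\ge x).
\end{equation*}
Letting $\lambda\to\infty$ and then $\delta\to\infty$ shows that $\rho_t$ is finite. Letting $t\downarrow0$ and then $\delta\downarrow0$ shows that $\rho_t\to0$ in probability. By monotonicity this convergence is almost sure.

For \eqref{eq:gauss} we recall a dimension-free exponential inequality; compare Kallenberg and Sztencel~\cite{KS}. Let $W$ be a continuous vector local martingale with $W_0=0$ and $\langle W\rangle_t\le v$. The Hessian of $u\mapsto\cosh(\theta|u|)$ is at most $\theta^2\cosh(\theta|u|)$ times the identity. Hence $\cosh(\theta|W|)\exp(-\theta^2\langle W\rangle/2)$ is a supermartingale. The maximal inequality with $\theta=r/v$ gives $P(\sup_{s\le t}|W_s|\ge r)\le2\exp(-r^2/(2v))$.

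We may assume $\lambda^2\ge4\kappa t$, since otherwise the right side of \eqref{eq:gauss} exceeds one. On $[0,t]$ the finite variation part of $\int H\,\rd X^{(\lambda)}$ is then at most $\kappa t/\lambda^2\le1/4$. Its martingale part has bracket at most $v=\kappa t/\lambda^2$. Take $r=1/4$ and apply Lemma~\ref{lem:reduction}.
\end{proof}

We turn to the vector fields. For a nonempty set $K\subset\R^N$, let $K_r$ denote its open $r$-neighbourhood in $\C^N$.

\begin{definition}[Analytic system]\label{def:analytic}
The system \eqref{eq:sde} is analytic on $K$, with constants $R,\Lambda>0$, if the $V_i$ extend holomorphically from $K_R\cap\R^N$ to $K_R$ and satisfy $\sum_i\Lambda^{-2m_i}|V_i|^2\le R^2$ there. We then set
\begin{equation*}
\eps_t\coloneqq256\,\Lambda\rho_t .
\end{equation*}
\end{definition}

Such constants exist whenever the $V_i$ are real analytic and $K$ is compact. For continuous drivers, local convergence of the Taylor expansion is known \cite{BA,FZ,G}. We need the following quantitative form, which allows jumps.

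\begin{proposition}[Holomorphic flowmap]\label{prop:holo}
Let the system be analytic on $K$. Almost surely, for all $t$, the series $\Phi_t(z,y)$ converges to a holomorphic function on $\{\eps_t|z|<16\}\times K_{R/2}$, and there
\begin{equation}\label{eq:near}
|\Phi_t(z,y)-y|\le R\eps_t|z|/32 .
\end{equation}
For each $y\in K$, almost surely, for all $t$ with $\eps_t\le1$, the solution of \eqref{eq:sde} exists on $[0,t]$ and $Y_t=\Phi_t(1,y)$.
\end{proposition}
\begin{proof}
Let $y\in K_{R/2}$ and let $u_1,\ldots,u_k$ be unit vectors. Apply Cauchy's estimate to the function $\zeta\mapsto(\Lambda^{-m_i}V_i(y+\sum_j\zeta_ju_j))_{i\le d}$ on the polydisc $|\zeta_j|\le R/(2k)$. Since $k^k/k!\le\re^k$, we get
\begin{equation*}
\sum_i\Lambda^{-2m_i}\Bigl|\frac1{k!}V_i^{(k)}(y)(u_1,\ldots,u_k)\Bigr|^2\le R^2(2\re/R)^{2k}.
\end{equation*}
Fix an unlabelled planar tree with $v$ vertices, and thus $v-1$ edges. By induction, the sum of $\Lambda^{-2\|\tau\|}|F_\tau(y)|^2$ over its labellings $\tau$ is at most $R^{2v}(2\re/R)^{2(v-1)}=R^2(2\re)^{2(v-1)}$. There are at most $4^{v-1}$ such unlabelled trees, and a tree of degree $n$ has at most $n$ vertices. Therefore
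\begin{equation*}
\sum_{\|\tau\|=n}|F_\tau(y)|^2\le R^2\Lambda^{2n}\sum_{v=1}^n(4\re)^{2(v-1)}\le4R^2\Lambda^{2n}(4\re)^{2(n-1)}.
\end{equation*}
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:Pn}
|P_n(t,y)|\le2R\Lambda\rho_t\,(4\re\Lambda\rho_t)^{n-1}.
\end{equation}
If $\eps_t|z|<16$, then $4\re\Lambda\rho_t|z|<3/4$. The series therefore converges uniformly, and $|\Phi_t-y|\le8R\Lambda\rho_t|z|$, which is \eqref{eq:near}.

Now fix $y\in K$ and consider the stopping time $T=\inf\{t\colon\eps_t>1\}$. The bound \eqref{eq:Pn}, with $\Lambda\rho_t$ replaced by $1/256$, holds on $[0,T)$. It also holds for the left limits on $(0,T]$. So for $0<s\le T$ the function $z\mapsto V_i(\Phi_{s-}(z,y))$ is holomorphic on $|z|<16$ and bounded by $R\Lambda^{m_i}$. Its Taylor coefficients $Q_{i,n}(s)$ are bounded by $R\Lambda^{m_i}16^{-n}$. Setting $Q_{i,n}=0$ for $n<0$, we read from \eqref{eq:formal} that
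\begin{equation*}
P_n(t\wedge T,y)=\sum_i\int_0^{t\wedge T}Q_{i,n-m_i}(s)\,\rd X^i_s .
\end{equation*}
By dominated convergence for stochastic integrals \cite[Theorem~IV.32]{P}, the series $y+\sum_nP_n(t\wedge T,y)$ converges in probability, uniformly on compact intervals, to
\begin{equation*}
\tilde Y_t\coloneqq y+\sum_i\int_0^{t\wedge T}V_i(\Phi_{s-}(1,y))\,\rd X^i_s.
\end{equation*}
Pass to an almost surely convergent subsequence. Since $\eps_t\le1$ implies $t\le T$, we obtain $\tilde Y_t=\Phi_t(1,y)$ whenever $\eps_t\le1$. This includes all $t<T$, where the series converges uniformly. Hence $\tilde Y_{s-}=\Phi_{s-}(1,y)$ on $(0,T]$, and $\tilde Y$ is a c\`adl\`ag solution of \eqref{eq:sde} stopped at $T$. By uniqueness, $Y$ does not explode on $[0,T]$ and agrees with $\tilde Y$ there.
\end{proof}

From now on we use the version $Y_t(y)=\Phi_t(1,y)$ of the solution when $\eps_t\le1$.

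\section{Optimal truncation of the Lie series}\label{sec:truncation}
We write $\exp(Z)$ for the time-one map of a vector field $Z$, and $\psi^{[n]}_t\coloneqq\psi_1(t)+\cdots+\psi_n(t)$ for the truncated Lie series. The following is our main result.

\begin{theorem}[Exponential accuracy]\label{th:main}
Let $X$ be any semimartingale and let the system be analytic on $K$. Almost surely, the following hold for all $t$ and all $n\ge1$.
\begin{enumerate}
\item[(i)] On $K_{R/4}$ we have $|\psi_n(t)|\le R(n\eps_t)^n$.
\item[(ii)] If $n\eps_t\le1$, then the derivative of $\psi_t^{[n]}$ has norm at most $\eps_t/2$ on $K$, the map $\exp(\psi^{[n]}_t)$ is defined on $K$, and
\begin{equation*}
\sup_{y\in K}\bigl|Y_t(y)-\exp(\psi_t^{[n]})(y)\bigr|\le R\,(n\eps_t)^{n+1}.
\end{equation*}
\item[(iii)] If $0<\eps_t\le1/\re$ and $n=\lfloor1/(\re\eps_t)\rfloor$, this error is at most $R\exp\bigl(-1/(\re\eps_t)\bigr)$.
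\end{enumerate}
\end{theorem}
\begin{proof}
We follow the finite difference argument of Gelfreich and Vieiro~\cite{GV}, with the noise amplitude $z$ in place of their interpolation parameter. Fix $t$ and omit it from the notation. If $\eps=0$ then $\Phi$ is the identity and there is nothing to prove, so let $\eps>0$.

First we bound the terms. Let $\Phi^j$ be the $j$th iterate of $\Phi(z,\cdot)$. For $|z|\le8/(n\eps)$, inequality \eqref{eq:near} shows that $\Phi$ moves points of $K_{R/2}$ by at most $R/(4n)$. Thus $\Phi^j$ maps $K_{R/4}$ into $K_{R/2}$ for $j\le n$. For $1\le k\le n$ and $y\in K_{R/4}$ put
\begin{equation*}
\Delta_k(z,y)\coloneqq\sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}{j}\bigl(\Phi^{j+1}(y)-\Phi^j(y)\bigr).
\end{equation*}
This function is holomorphic and bounded by $2^kR/(8n)$. Its Taylor series in $z$ is obtained by applying $(\varphi-\id)^k$ to the coordinate functions, so it is $O(z^k)$. The Schwarz lemma gives
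\begin{equation*}
|\Delta_k(z,y)|\le\frac R{8n}\Bigl(\frac{n\eps|z|}4\Bigr)^k .
\end{equation*}
Hence $\sum_{k\le n}(-1)^{k-1}\Delta_k/k$ is bounded by $R/(8n)$ for $|z|\le2/(n\eps)$. By the definition of $\log\varphi$, its coefficient of $z^m$ is $\psi_m(y)$ for each $m\le n$. Cauchy's estimate yields
\begin{equation}\label{eq:psim}
|\psi_m|\le\frac R{8n}\Bigl(\frac{n\eps}2\Bigr)^m\quad\text{on }K_{R/4},\qquad1\le m\le n .
\end{equation}
The case $m=n$ proves (i).

Next we compare the two maps. Let $Z_z=\sum_{m\le n}z^m\psi_m$ and $|z|\le1/(n\eps)$. By \eqref{eq:psim}, on $K_{R/4}$ we have
\begin{equation}\label{eq:Z}
|Z_z|\le R\eps|z|/8\le R/8.
\end{equation}
The trajectory of $Z_z$ starting from $y\in K$ therefore exists up to time one and stays within $R/8$ of $y$. It depends holomorphically on $z$. Together with \eqref{eq:near}, this shows that
\begin{equation*}
r(z)\coloneqq\Phi(z,y)-\exp(Z_z)(y)
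\end{equation*}
is bounded by $R$ on the disc $|z|\le1/(n\eps)$. Since $Z_z=O(z)$, Taylor's formula in time gives, for each coordinate function $f$,
\begin{equation*}
f\bigl(\exp(Z_z)(y)\bigr)=\sum_{k=0}^n\frac1{k!}Z_z^kf(y)+O(z^{n+1}).
\end{equation*}
By Theorem~\ref{th:lie}, the operators $Z_z$ and $\log\varphi$ agree modulo $z^{n+1}$. The right side thus agrees with $\varphi f(y)$ modulo $z^{n+1}$, and $r(z)=O(z^{n+1})$. The Schwarz lemma now gives $|r(z)|\le R(n\eps|z|)^{n+1}$.

If $n\eps\le1$ we may take $z=1$, which gives the error bound in (ii). The bound on the derivative follows from \eqref{eq:Z} and Cauchy's estimate on balls of radius $R/4$. In (iii) we have $n\eps\le1/\re$ and $n+1\ge1/(\re\eps)$, so (iii) follows from (ii).
\end{proof}

By Proposition~\ref{prop:gauge}, the condition $\eps_t\le1/\re$ holds on a random time interval of positive length. For diffusive noise the truncation degree can also be fixed in advance.

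\begin{corollary}[Deterministic truncation degree]\label{cor:diffusive}
Let $X$ be diffusive, let the system be analytic on $K$, and put $n=\lfloor t^{-1/3}\rfloor$. There are $c,t_0>0$, depending only on $\kappa$ and $\Lambda$, such that for $0<t\le t_0$, with probability at least $1-2\exp(-ct^{-1/3})$, we have $n\eps_t\le1/\re$ and
\begin{equation*}
\sup_{s\le t}\ \sup_{y\in K}\bigl|Y_s(y)-\exp(\psi_s^{[n]})(y)\bigr|\le R\exp(-t^{-1/3}).
\end{equation*}
\end{corollary}
\begin{proof}
Apply \eqref{eq:gauss} with $\lambda=t^{1/3}/(256\re\Lambda)$. On $\{\rho_t\le\lambda\}$ we have $n\eps_s\le1/\re$ for all $s\le t$. Since $n+1\ge t^{-1/3}$, Theorem~\ref{th:main}(ii) gives the claim.
\end{proof}

For linear systems no truncation is needed.

\begin{corollary}[Linear systems]
Let the $V_i$ be linear. Take $K$ to be the closed unit ball, $R=2$, and $\Lambda\ge1$ as in Definition~\ref{def:analytic}. Whenever $\eps_t\le1$, the matrix series $\sum_n\psi_n(t)$ converges absolutely and its exponential is the fundamental matrix of \eqref{eq:sde}. For diffusive $X$ we have $P(\eps_t>1)\le2\re^{-c/t}$, where $c>0$ depends only on $\kappa$ and $\Lambda$.
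\end{corollary}
\begin{proof}
Each $F_\tau$ is linear, so $\Phi_t(z,\cdot)$ is a matrix $\Phi_t(z)$. By \eqref{eq:near}, it lies within distance $|z|/16<1$ of the identity for $|z|<16$. Its principal logarithm is holomorphic on this disc. Since $\Delta_k(z,y)=(\Phi_t(z)-\id)^ky$, the Taylor coefficients of this logarithm are the $\psi_n(t)$. Set $z=1$, and use \eqref{eq:gauss} for the last assertion.
\end{proof}

\begin{remark}
This includes the linear systems with bounded progressively measurable coefficients treated in \cite{KPP}: take as drivers the entries of the integrated coefficient matrices. There the probability that convergence fails by time $t$ is bounded by $Ct$.
\end{remark}

\section{Divergence and lower bounds}\label{sec:lower}
In this section $N=3$, $d=2$ and both weights are one. A vector field is called periodic if it is $2\pi$-periodic in each coordinate, and $\|\cdot\|_\infty$ is the supremum norm on $\R^3$. We consider the periodic fields
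\begin{equation}\label{eq:example}
V_1=\cos(y_2)\,\partial_1,\qquad V_2=g(y_1)\,\partial_3,\qquad\text{where }g(\theta)\coloneqq\sum_{j\ne0}\re^{-|j|}\re^{\ri j\theta}.
\end{equation}
This system is analytic on $K=\R^3$ with $R=1/2$ and $\Lambda=8$.

Fix $t>0$ and write $\omega=\cos y_2$. From the noise we need the quantities
\begin{equation*}
a\coloneqq X^1_t,\qquad\mu_m\coloneqq\int_0^t(X^1_{s-})^m\,\rd X^2_s,\qquad
\Gamma(\xi)\coloneqq\sum_{m\ge0}\frac{(\ri\xi)^m}{m!}\mu_m .
\end{equation*}
Both $a$ and $\mu_m$ are tree integrals, so $|a|\le\rho_t$ and $|\mu_m|\le\rho_t^{m+1}$. Hence $\Gamma$ is entire. It is a version of $\int_0^t\exp(\ri\xi X^1_{s-})\,\rd X^2_s$.

\begin{definition}[Resonant amplitude]
On the event $\{a\ne0\}$ we set $q\coloneqq|\Gamma(2\pi/a)|$.
\end{definition}

No $F_\tau$ has a second component. So the only tree with root label $1$ that contributes is the single vertex. The only trees with root label $2$ that contribute are those whose subtrees are all single vertices labelled $1$. Therefore
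\begin{equation}\label{eq:explicit}
\Phi_t(z,y)=\Bigl(y_1+za\omega,\ y_2,\ y_3+\sum_{m\ge0}z^{m+1}\frac{\mu_m}{m!}\,\omega^mg^{(m)}(y_1)\Bigr).
\end{equation}

\begin{lemma}[Explicit Lie series]\label{lem:explicit}
Let $a\ne0$ and define $b_m$ by
\begin{equation*}
b(x)=\sum_{m\ge0}b_mx^m\coloneqq\frac{ax}{\re^{ax}-1}\,\Gamma(-\ri x).
\end{equation*}
Then $\psi_1=aV_1+b_0V_2$, and $\psi_{m+1}=b_m\omega^mg^{(m)}(y_1)\,\partial_3$ for $m\ge1$.
\end{lemma}
\begin{proof}
Let $x$ stand for the operator $z\omega\partial_1$. Put $u=z\,b(x)g$ and $Z=ax+u\,\partial_3$. The formal exponential of $Z$ sends $y_1$ to $y_1+za\omega$ and fixes $y_2$. It sends $y_3$ to
\begin{equation*}
y_3+\sum_{j\ge1}\frac{(ax)^{j-1}}{j!}\,u=y_3+z\,\Gamma(-\ri x)g .
\end{equation*}
By \eqref{eq:explicit}, it agrees with $\varphi_t$ on the coordinates. Both operators are multiplicative, so they agree on polynomials and are therefore equal. Hence $Z=\log\varphi_t$.
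\end{proof}

The general lower bound rests on a classical obstruction to embedding a map in a flow: a time-one map commutes with its flow, so the flow carries periodic points to periodic points; see Palis~\cite{Pa}. We make this obstruction quantitative.

\begin{theorem}[Sharpness]\label{th:lower}
Let the system \eqref{eq:example} be driven by any semimartingale in $\R^2$. Almost surely on the event $\{a\ne0,\ q>0\}$, the following hold.
\begin{enumerate}
\item[(i)] The Lie series diverges factorially:
\begin{equation*}
\limsup_{n\to\infty}\bigl(\|\psi_n(t)\|_\infty/n!\bigr)^{1/n}=|a|/(2\pi).
\end{equation*}
\item[(ii)] If $\eps_t\le1$, then $\|Y_t-\exp(\psi_t^{[n]})\|_\infty\ge q\exp(-7/|a|)$ for every $n$.
\item[(iii)] If $\eps_t\le1$, then every periodic vector field $Z$ with Lipschitz constant $L$ satisfies
\begin{equation*}
\|Y_t-\exp(Z)\|_\infty\ge q\exp\bigl(-7(2+L)/|a|\bigr).
\end{equation*}
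In particular, $Y_t$ is not the time-one map of any periodic Lipschitz vector field.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $q>0$, the function $b$ has a pole at $2\pi\ri/a$. It has none of smaller modulus, so $\limsup|b_m|^{1/m}=|a|/(2\pi)$. Considering the $m$th Fourier coefficient of $g^{(m)}$, and comparing a sum with an integral, we find
\begin{equation*}
(m/\re)^m\le\sup|g^{(m)}|\le2\sum_{j\ge1}j^m\re^{-j}\le4\,m!.
\end{equation*}
Stirling's formula and Lemma~\ref{lem:explicit} now give (i).

For the remaining parts assume $\eps_t\le1$, so that $|a|\le\rho_t\le1/2$. Write $\Phi=\Phi_t(1,\cdot)=Y_t$. Inserting the Fourier series of $g$ in \eqref{eq:explicit} gives an absolutely convergent double series, and
\begin{equation*}
\Phi(y)=\bigl(y_1+a\omega,\ y_2,\ y_3+h(y_1,\omega)\bigr),\qquad
h(\theta,\omega)\coloneqq\sum_{j\ne0}\re^{-|j|}\,\Gamma(j\omega)\,\re^{\ri j\theta}.
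\end{equation*}
We have $|\Gamma(\xi)|\le\frac12\re^{|\xi|/2}$ and $|\Gamma'(\xi)|\le\frac14\re^{|\xi|/2}$. As $\sum_{j\ge1}j\re^{-j/2}<4$, it follows that $|\partial_\theta h|\le4$ and $|\partial_\omega h|\le2$ for $|\omega|\le1$.

Set $k=\lceil2\pi/|a|\rceil$ and $\omega_*=2\pi/(ka)$. Then $|\omega_*|\le1$ and $13\le k\le7/|a|$. The $k$th iterate of $\Phi$ is
\begin{equation}\label{eq:iterate}
\Phi^k(y)=\bigl(y_1+ka\omega,\ y_2,\ y_3+S(y_1,\omega)\bigr),\qquad
S(\theta,\omega)\coloneqq\sum_{l=0}^{k-1}h(\theta+la\omega,\omega).
\end{equation}
Since $(k-1)|a|<2\pi$, we have $|\partial_\theta S|\le4k$ and $|\partial_\omega S|\le(8\pi+2)k\le10\pi k$. At the resonance we have $a\omega_*=2\pi/k$. So the real function $S_*\coloneqq S(\cdot,\omega_*)$ has period $2\pi/k$ and mean zero, and its $k$th Fourier coefficient is $k\re^{-k}\Gamma(2\pi/a)$. Hence
\begin{equation}\label{eq:Sstar}
\max|S_*|\ge k\re^{-k}q .
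\end{equation}

We prove (ii). By Lemma~\ref{lem:explicit}, $\psi^{[n]}_t=a\omega\,\partial_1+u(y_1,\omega)\,\partial_3$, where $u$ has mean zero in $y_1$. Its time-one map has the same form as $\Phi$, with $h$ replaced by $\tilde h(\theta,\omega)=\int_0^1u(\theta+sa\omega,\omega)\,\rd s$. Moreover
\begin{equation*}
\sum_{l=0}^{k-1}\tilde h(\theta+2\pi l/k,\omega_*)=\int_0^ku(\theta+2\pi s/k,\omega_*)\,\rd s=0 .
\end{equation*}
Thus $\max|S_*|\le k\sup|h-\tilde h|$, and (ii) follows from \eqref{eq:Sstar}.

We prove (iii). Let $G=\exp(Z)$ and $\delta=\|\Phi-G\|_\infty$. For $0\le s\le1$, the map $\exp(sZ)$ is $\re^L$-Lipschitz. It commutes with $G$, and with translation by $v=(2\pi,0,0)$. By induction on the number of iterates,
\begin{equation*}
\|\Phi^k-G^k\|_\infty\le\delta_0\coloneqq k\re^{(k-1)L}\delta .
\end{equation*}
Choose $p\in\R^3$ with $\cos p_2=\omega_*$ and $S_*(p_1)=0$, which is possible because $S_*$ has mean zero. Then $\Phi^k(p)=p+v$, so $|G^k(p)-p-v|\le\delta_0$. Let $p(s)=\exp(sZ)(p)$ for $0\le s\le1$. The commutation relations give $|G^k(p(s))-p(s)-v|\le\re^L\delta_0$. Consequently
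\begin{equation*}
|\Phi^k(p(s))-p(s)-v|\le\delta_1\coloneqq2k\re^{kL}\delta .
\end{equation*}
Write $\omega(s)=\cos p_2(s)$. By \eqref{eq:iterate} and $k|a|\ge2\pi$, the first and third components of this inequality give
\begin{equation*}
|\omega(s)-\omega_*|\le\delta_1/(2\pi)\qquad\text{and}\qquad|S(p_1(s),\omega(s))|\le\delta_1.
\end{equation*}
The bound on $\partial_\omega S$ then yields $|S_*(p_1(s))|\le(1+5k)\delta_1\le6k\delta_1$.

The continuous function $p_1(s)$ starts at $p_1$. It ends within $\delta$ of $p_1+2\pi/k$, because $|G(p)-\Phi(p)|\le\delta$. Every point of the period interval $[p_1,p_1+2\pi/k]$ is therefore within $\delta$ of some $p_1(s)$. Using the bound on $\partial_\theta S$, and $16k\le\re^k$, we conclude that
\begin{equation*}
\max|S_*|\le6k\delta_1+4k\delta\le16k^2\re^{kL}\delta\le k\re^{k(1+L)}\delta .
\end{equation*}
With \eqref{eq:Sstar} this gives $\delta\ge q\re^{-k(2+L)}$. Since $k\le7/|a|$, part (iii) follows.
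\end{proof}

To compare the upper and lower bounds, we take the version of $Y_t$ that is continuous in the initial point \cite[Theorem~V.37]{P}. It agrees with $\Phi_t(1,\cdot)$ on $\{\eps_t\le1\}$.

\begin{definition}[Best autonomous approximation]
Let $\mathcal E_t\coloneqq\min\{1,\inf_Z\|Y_t-\exp(Z)\|_\infty\}$, where the infimum is taken pathwise over all periodic vector fields with Lipschitz constant at most one.
\end{definition}

This class of fields is separable in the uniform norm, so $\mathcal E_t$ is measurable. By Theorem~\ref{th:main}(ii), the class contains $\psi^{[n]}_t$ whenever $n\eps_t\le1$.

\begin{corollary}[Optimal rates for stable and Wiener noise]\label{cor:rates}
Let the system \eqref{eq:example} be driven by two independent standard symmetric $\gamma$-stable L\'evy processes, $0<\gamma\le2$, where $\gamma=2$ means standard Wiener processes.
\begin{enumerate}
\item[(i)] For each $t>0$, almost surely $a\ne0$ and $q>0$. Thus the Lie series almost surely diverges in the uniform norm.
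\item[(ii)] For each $\eta>0$ there is a constant $C$ such that, for all small $t$, with probability at least $1-\eta$,
\begin{equation*}
\exp(-Ct^{-1/\gamma})\le\mathcal E_t\le\exp(-t^{-1/\gamma}/C).
\end{equation*}
\item[(iii)] For Wiener noise there is $c>0$ such that, for all small $t$,
\begin{equation*}
\exp(-23\,t^{-1/3})\le\mathbb E\,\mathcal E_t\le\exp(-c\,t^{-1/3}).
\end{equation*}
\end{enumerate}
The upper bounds are achieved by truncations of the Lie series.
\end{corollary}
\begin{proof}
The law of $a$ has no atoms. Condition on the whole path of $X^1$. By independence, the $\mu_m$ become integrals of deterministic functions against $X^2$. By dominated convergence,
\begin{equation}\label{eq:conditional}
\Gamma(2\pi/a)=\int_0^t\exp(2\pi\ri X^1_{s-}/a)\,\rd X^2_s .
\end{equation}
The real part is conditionally symmetric stable, with scale proportional to $(\int_0^t|\cos(2\pi X^1_s/a)|^\gamma\,\rd s)^{1/\gamma}$. This scale is positive because $X^1_s\to0$ as $s\downarrow0$. Hence $q>0$ almost surely, which proves (i).

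By self-similarity, the processes $s\mapsto B_\tau(ts)$ have the same joint law as $s\mapsto t^{\|\tau\|/\gamma}B_\tau(s)$. So the law of $t^{-1/\gamma}(\eps_t,|a|,q)$ does not depend on $t$. All three entries are almost surely positive and finite. Choose $C_0$ so that they all lie in $[1/C_0,C_0]$ with probability at least $1-\eta$. On that event, for small $t$, Theorems~\ref{th:lower}(iii) and~\ref{th:main}(iii) give
\begin{equation*}
C_0^{-1}t^{1/\gamma}\exp(-21C_0t^{-1/\gamma})\le\mathcal E_t\le\exp\bigl(-t^{-1/\gamma}/(\re C_0)\bigr).
\end{equation*}
This proves (ii).

The upper bound in (iii) follows from Corollary~\ref{cor:diffusive} and $\mathcal E_t\le1$. For the lower bound, the Gaussian tail gives $P(|a|\ge t^{1/3})\ge\exp(-t^{-1/3})$ for small $t$. Given $X^1$, the real and imaginary parts of \eqref{eq:conditional} are centred Gaussian variables whose variances add up to $t$. One of them has variance at least $t/2$, so $P(q\ge\sqrt{t/2}\mid X^1)\ge0.3$. By \eqref{eq:gauss}, $P(\eps_t>1)\le2\re^{-c'/t}$ for some $c'>0$. Theorem~\ref{th:lower}(iii) therefore yields
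\begin{equation*}
\mathbb E\,\mathcal E_t\ge\bigl(0.3\exp(-t^{-1/3})-2\re^{-c'/t}\bigr)\sqrt{t/2}\,\exp(-21t^{-1/3}),
\end{equation*}
which exceeds $\exp(-23t^{-1/3})$ for small $t$.
\end{proof}

Factorial divergence is not confined to the special fields \eqref{eq:example}. One divergent example forces divergence at almost every point of any segment ending at it. We borrow this idea from the work of P\'erez-Marco~\cite{PM} on normal forms.

\begin{corollary}[Divergence is typical]
Let $W_1,W_2$ be any analytic periodic vector fields. For $s\in[0,1]$, let $\psi_n^s(t)$ be the Lie series terms for the fields $(1-s)W_i+sV_i$. Almost surely on $\{a\ne0,\ q>0\}$, for Lebesgue almost every $s$,
\begin{equation*}
\limsup_{n\to\infty}\bigl(\|\psi^s_n(t)\|_\infty/n!\bigr)^{1/n}>0 .
\end{equation*}
\end{corollary}
\begin{proof}
Let $f_n(s)=(\|\psi^s_n(t)\|_\infty/n!)^{1/n}$, and suppose that $f_n\to0$ on a set of positive measure. By Egorov's theorem the convergence is uniform on some set $E\subset[0,1]$ of measure $|E|>0$. The Remez inequality \cite[Section~5.1]{BE} gives $\sup_{[0,1]}|p|\le(4/|E|)^n\sup_E|p|$ for every real polynomial $p$ of degree at most $n$. For each $y$, the component of $\psi_n^s(t)(y)$ in any fixed direction is such a polynomial in $s$. Thus $f_n(1)\le(4/|E|)\sup_Ef_n\to0$, which contradicts Theorem~\ref{th:lower}(i).
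\end{proof}

\section{Concluding remarks}\label{sec:conclu}
The Lie structure of the logarithm of the flowmap requires nothing of the noise beyond the semimartingale property. For analytic vector fields the series describes the solution up to an error that is exponentially small in $1/\rho_t$. In general it cannot describe it exactly, since the solution map need not be a time-one map. For Wiener noise, the exponent $1/3$ in the mean error comes from rare increments of size $t^{1/3}$. At that size the logarithms of their probability and of the error they cause have the same order.

We have not optimized the numerical constants, and the best constant in the exponent remains to be found. For vector fields that are only smooth, Theorem~\ref{th:lie} is a formal identity, as are its predecessors. Finally, our estimates treat the iterated integrals as known exactly. Using them in a numerical scheme would also require accounting for the cost of simulating these integrals.

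\end{document}
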